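# A short proof of the functor duality theorems for neighborhood frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** A collection of one-step modal axioms determines a functor $L$ on Boolean algebras and a neighborhood functor $T$ on spaces. G. Bezhanishvili, N. Bezhanishvili and J. de Groot proved that these functors are dual, both over Tarski duality (infinitary axioms) and over Stone duality (finitary axioms). We give one short proof of both theorems. It shows that $L$ and $T$ are composites of the same two functors in opposite orders, so that the duality is the equation $(PZ)P=P(ZP)$. The hypothesis that the axioms be "increasing" is not needed.

## 1. Introduction

### Previous results

The main results of [1] are the Tarski Functor Duality Theorem (Theorem 3.21 there) and its finitary counterpart, the Stone Functor Duality Theorem (Theorem 5.13). They yield the dualities of Jónsson–Tarski, Thomason [11] and Došen [4], as well as dualities for monotone, convex, filter and contingency frames. The proofs classify the atoms, respectively the ultrafilters, of an algebra given by generators and relations, and then check that the classification is natural. I know of no other proof in this generality.

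Special cases and related results are older.

- For the axioms of normal modal logic, the Stone case is due to Abramsky and to Kupke, Kurz and Venema (see [7]). The Tarski case is due to G. Bezhanishvili, Carai and Morandi [2].
- Functors presented by rank-1 axioms were studied by Bonsangue and Kurz [3], Kurz [8], and Kurz and Rosický [9]. That such a functor has some dual is formal. The content of [1] is the explicit identification of that dual.
- Schröder and Pattinson [10] gave every finitary rank-1 logic a coalgebraic semantics of neighborhood type.

### What is new

The contribution is the proof. We realize the free algebra on the symbols $\Box a$, $a\in A$, as an algebra of subsets of $2^A$. An instance of an axiom is then literally the set of neighborhood systems that satisfy it, and imposing the axioms means restricting to the intersection of these sets. This computes $L$ directly, so there are no atoms or ultrafilters to classify.

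The argument treats both theorems together and applies to arbitrary classes of axioms. It also proves the existence of the free algebras and quotients, which [1] takes as known. Its only outside inputs are the Stone and Tarski dualities, which occur in the statement, and Tychonoff's theorem in the Stone case. Section 5 compares the two proofs step by step.

The descriptions of free Boolean algebras by cubes and of quotients by restriction are classical (see [6] and [2, Remark 3.5]); we prove what we use. The closest precedent is [2, Theorems 2.4 and 3.9], where the functors for the normal axioms are realized as algebras of sets of semilattice homomorphisms.

## 2. Definitions and statement

Read everything below in either column of this table.

| | Tarski case | Stone case |
|---|---|---|
| algebra | complete atomic Boolean algebra | Boolean algebra |
| homomorphism, congruence | complete | ordinary |
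| conjunction | indexed by any set | finite |
| space, map | set, function | Stone space, continuous function |
| $PX$ | all subsets of $X$ | clopen subsets of $X$ |
| $QA$ | set of atoms of $A$ | space of ultrafilters of $A$ |

The functor $P$ acts on maps by inverse image. The Tarski and Stone dualities (see [5]) say:

> **(D)** $P$ and $Q$ form a dual equivalence. In particular, every algebra is isomorphic to some $PY$, and every homomorphism $PX\to PY$ equals $Pf$ for exactly one map $f\colon Y\to X$.

For a set $A$, let $2^A$ be the set of its subsets, and put
$$[a]=\{W\subseteq A : a\in W\}\qquad(a\in A).$$
In the Stone case, give $2^A$ the topology generated by the sets $[a]$ and their complements. This is the product topology, so $2^A$ is a Stone space by Tychonoff's theorem. In both cases, a function $\gamma$ from a space $Y$ to $2^A$ is a map exactly when $\gamma^{-1}[a]\in PY$ for every $a$.

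A *one-step axiom* is a formula built with $\top,\neg,\bigwedge$ from expressions $\Box\pi$, where each $\pi$ is built with $\top,\neg,\bigwedge$ from variables. Fix any class $\mathrm{Ax}$ of one-step axioms. An assignment $\theta$ of elements of an algebra $A$ to the variables of an axiom gives each such $\pi$ a value $\theta(\pi)\in A$.

**The functor on algebras.** Let $FA$ be the free algebra on the symbols $\Box a$, $a\in A$. Define $\bar\theta(\varphi)\in FA$ by replacing each $\Box\pi$ in $\varphi$ with the generator $\Box\theta(\pi)$ and evaluating in $FA$. We call the elements $\bar\theta(\varphi)$, for all $\varphi\in\mathrm{Ax}$ and all $\theta$, the *relators* of $A$. They form a subset of $FA$, even if $\mathrm{Ax}$ is a proper class.

Let $LA$ be the quotient of $FA$ by the least congruence that identifies every relator with $1$. For a homomorphism $h\colon A\to A'$, both $Fh$ and $Lh$ are specified on generators by $\Box a\mapsto\Box h(a)$.

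**The functor on spaces.** Define $\theta^t(\varphi)\subseteq 2^A$ by replacing each $\Box\pi$ in $\varphi$ with the set $[\theta(\pi)]$ and reading $\top,\neg,\bigwedge$ as $2^A$, complement and intersection. The *$\mathrm{Ax}$-subsets* of $A$ are the members of
$$ZA=\bigcap_{\varphi\in \mathrm{Ax},\ \theta}\theta^t(\varphi)\ \subseteq\ 2^A .$$
In the Stone case this is an intersection of clopen sets, hence a Stone space. For a space $X$ and a map $f\colon X\to X'$, put
$$TX=Z(PX),\qquad Tf(W)=\{b\in PX' : f^{-1}(b)\in W\}.$$

These are the definitions of [1]. There $(L,T)$ is called $(\mathcal L_{\mathrm{Ax}},\mathcal B_{\mathrm{Ax}})$ in the Tarski case and $(\mathcal N_{\mathrm{Ax}},\mathcal D_{\mathrm{Ax}})$ in the Stone case.

**Theorem.** *In both cases, and for every class $\mathrm{Ax}$ of one-step axioms, $L$ and $T$ are well-defined endofunctors and are dual to each other. That is, there are natural isomorphisms*
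$$LP\cong PT\qquad\text{and}\qquad QL\cong TQ .$$

## 3. Proof of the theorem

**Step 1: the free algebra.** Given elements $u_a\in PY$ for $a\in A$, exactly one map $\gamma\colon Y\to 2^A$ satisfies $\gamma^{-1}[a]=u_a$ for all $a$, namely $\gamma(y)=\{a : y\in u_a\}$. By (D), this says that $P(2^A)$ is free on the elements $[a]$. So we may take
$$FA=P(2^A),\qquad \Box a=[a].$$
The definitions of $\bar\theta$ and $\theta^t$ are now identical. Hence $ZA$ is the intersection of the relators of $A$.

**Step 2: the quotient.** Restriction is a homomorphism
$$\rho_A\colon FA\to P(ZA),\qquad u\mapsto u\cap ZA,$$
and it sends every relator to $1$. It is onto. This is clear in the Tarski case. In the Stone case, a clopen subset of $ZA$ is a union of sets $\rho_A(u)$, and by compactness a finite union.

Suppose $\rho_A(u)=\rho_A(v)$. Then $u\cap r=v\cap r$ for some conjunction $r$ of relators. In the Tarski case, take all of them. In the Stone case finitely many suffice, because their complements cover the compact symmetric difference of $u$ and $v$. Any congruence $\sim$ that identifies the relators with $1$ has $r\sim1$, and therefore
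$$u\sim u\cap r=v\cap r\sim v .$$
So the kernel of $\rho_A$ is the least such congruence, and $\rho_A$ induces an isomorphism $LA\cong P(ZA)$.

**Step 3: morphisms.** For a homomorphism $h\colon A\to A'$, define $h^*\colon 2^{A'}\to 2^A$ by $h^*(W)=h^{-1}(W)$. The preimage of $[a]$ under $h^*$ is $[h(a)]$, so $h^*$ is a map and $Fh=P(h^*)$. Since $h$ preserves the connectives inside the boxes and $Fh$ preserves those outside,
$$Fh\bigl(\bar\theta(\varphi)\bigr)=\overline{h\circ\theta}\,(\varphi).$$
Thus the preimage of a relator under $h^*$ is a relator, and so $h^*$ restricts to a map $Zh\colon ZA'\to ZA$. This makes $Z$ a contravariant functor, and $T=ZP$ by the definition of $T$.

Taking preimages commutes with restriction, so
$$\rho_{A'}\circ Fh=P(Zh)\circ\rho_A .$$
Hence $Fh$ descends to the quotients, which gives $Lh$, and the isomorphisms of Step 2 carry $Lh$ to $P(Zh)$. So $L$ is a functor and $L\cong PZ$ naturally. Therefore
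$$LP\cong PZP=PT,\qquad QL\cong QPZ\cong Z\cong ZPQ=TQ. \qquad\blacksquare$$

## 4. The dualities for frames

For completeness, we deduce the algebra–coalgebra dualities [1, Theorem 3.13, Corollaries 3.22 and 5.14] in the usual way.

**Corollary.** *The category $\mathsf{Coalg}(T)$ is dually equivalent to $\mathsf{Alg}(L)$. The latter is isomorphic to the category of algebras equipped with a unary operation that validates $\mathrm{Ax}$.*

*Proof.* Let $\delta\colon LP\to PT$ be the isomorphism of the theorem. By (D), the assignment $\gamma\mapsto P\gamma\circ\delta_X$ is a bijection from maps $X\to TX$ to homomorphisms $LPX\to PX$. By naturality of $\delta$ and faithfulness of $P$, a map $f$ is a coalgebra morphism exactly when $Pf$ is an $L$-algebra morphism. Since $P$ is also full and essentially surjective, this is a dual equivalence.

A unary operation $m$ on $A$ is the same as a homomorphism $\alpha\colon FA\to A$, via $\alpha(\Box a)=m(a)$. The value of $\varphi$ in $(A,m)$ under $\theta$ is $\alpha(\bar\theta(\varphi))$. So $(A,m)$ validates $\mathrm{Ax}$ exactly when $\alpha$ factors through $LA$. On generators, the condition for $h$ to be an $L$-algebra morphism reads $h\circ m=m'\circ h$. $\blacksquare$

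For example, in the Tarski case take the proper class of axioms $\Box\bigwedge_{i\in I}v_i\leftrightarrow\bigwedge_{i\in I}\Box v_i$. Then $TX$ consists of the principal filters ${\uparrow}c$ with $c\subseteq X$, and $Tf({\uparrow}c)={\uparrow}f(c)$. So $T$ is isomorphic to the covariant powerset functor, and the corollary is Thomason duality. Taking $\mathrm{Ax}=\varnothing$ gives Došen's duality for neighborhood frames.

## 5. Comparison with the original proof

| Ingredient of the proof in [1] | In the present proof |
|---|---|
| Existence of free complete atomic Boolean algebras, imported via monadicity or canonical extensions | Proved in the first two sentences of Step 1 |
| The "increasing" condition on $\mathrm{Ax}$ (Definition 3.9) | Not needed |
| Induction on formulas relating $\bar\theta$ to $\theta^t$ (Claim 3.18) | Not needed, since $\bar\theta=\theta^t$ |
| Passage from atoms to two-valued homomorphisms to $\mathrm{Ax}$-subsets and back, repeated for ultrafilters (Lemmas 3.17 and 5.10) | Replaced by the restriction $\rho_A$ |
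| Well-definedness on morphisms (Propositions 3.20 and 5.12), followed by separate naturality computations (Theorems 3.21 and 5.13) | Both come from $Fh=P(h^*)$ |
| A subbase argument that the hyperspace is a Stone space (Lemma 5.3) | The hyperspace is the cube $2^{PX}$ |
| Proof that the bijection with the ultrafilter space is a homeomorphism (Theorem 5.13) | Not needed, since $\rho_A$ already induces an isomorphism of algebras |

The only fact about formulas that we use is that homomorphisms preserve the values of terms. This fact is also needed in [1], for $Lh$ to be well defined.

## Appendix: σ-extensions

The last section of [1] gives a second description of $T$ in the Stone case, for axioms that imply convexity [1, Theorem 6.11]. It is not needed for the theorem above. The following proof uses the strategy of [1], with its directed-intersection arguments replaced by two interpolations.

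Let $W\subseteq PX$. Call $W$ *convex* if it contains every clopen set lying between two of its members. Let $W^\sigma$ be the set of all $e\subseteq X$ that have a *witness*: a closed set $c$ and an open set $d$ with $c\subseteq e\subseteq d$ such that every clopen set between $c$ and $d$ belongs to $W$.

**Proposition.** *Let $f\colon X\to X'$ be a map of Stone spaces, let $W\subseteq PX$ be convex, and let $V=\{b\in PX' : f^{-1}(b)\in W\}$. For every $e\subseteq X'$, we have $e\in V^\sigma$ if and only if $f^{-1}(e)\in W^\sigma$.*

*Proof.* For $d\subseteq X$ put $f_*(d)=X'\setminus f(X\setminus d)$. Since $f$ is a closed map, $f_*(d)$ is open whenever $d$ is. For all $c,d\subseteq X$ and $b\subseteq X'$,
$$c\subseteq f^{-1}(b)\subseteq d\iff f(c)\subseteq b\subseteq f_*(d).$$
So if $(c,d)$ witnesses $f^{-1}(e)\in W^\sigma$, then $(f(c),f_*(d))$ witnesses $e\in V^\sigma$.

Conversely, let $(c,d)$ witness $e\in V^\sigma$, and let $a$ be clopen with $f^{-1}(c)\subseteq a\subseteq f^{-1}(d)$. In a Stone space there is a clopen set between any closed set and any open set containing it. So we can choose clopen sets $b_1,b_2$ with
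$$c\subseteq b_1\subseteq d\cap f_*(a),\qquad c\cup f(a)\subseteq b_2\subseteq d.$$
Both lie in $V$, and $f^{-1}(b_1)\subseteq a\subseteq f^{-1}(b_2)$. By convexity, $a\in W$. Hence $(f^{-1}(c),f^{-1}(d))$ witnesses $f^{-1}(e)\in W^\sigma$. $\blacksquare$

Since $W^\sigma\cap PX=W$, the assignment $W\mapsto W^\sigma$ is injective. The space $\mathcal D^\sigma_{\mathrm{Ax}}X$ of [1] is the image of $TX$ under it, with the transported topology. If $\mathrm{Ax}$ implies convexity, the proposition says that these bijections carry $Tf$ to $U\mapsto\{e : f^{-1}(e)\in U\}$, which is the definition of $\mathcal D^\sigma_{\mathrm{Ax}}f$. So $\mathcal D^\sigma_{\mathrm{Ax}}$ is an endofunctor isomorphic to $T$, and hence dual to $L$.
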